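\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{An integral test for random walks veering left}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the planar walks obtained by rotating the $k$-th step of a random walk by $2\pi k\theta$. For every monotone threshold and every gauge function, we show that an explicit series determines the Hausdorff measure of the set of $\theta$ whose walk crosses the threshold infinitely often. The steps need no symmetry, only the moment $\E|U|^2\log(2+|U|)$, in which the logarithm is optimal. We also show that the dimension formula of Normand and Vir\'ag holds exactly when the variance is finite.
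\end{abstract}

\section{Introduction}

\subsection{Model}

Take a random walk in the complex plane with i.i.d.\ steps, and bend it by rotating its $k$-th step by $2\pi k\theta$. This gives one walk for each $\theta$, all built from the same steps. A typical one obeys the law of the iterated logarithm, but some go much farther. Normand and Vir\'ag \cite{NV} found the Hausdorff dimension of the set of $\theta$ whose walk exceeds a given multiple of $\sqrt{n\log n}$ infinitely often, for rotationally symmetric steps with an exponential moment.

The dimension does not detect lower order changes of the threshold, and at the critical multiple it does not tell whether exceptional angles exist. Our aim is an exact criterion, valid for all thresholds and all Hausdorff measures, under nearly minimal assumptions on the steps.

The criterion can be guessed as follows. Around time $n$, a given walk is beyond distance $\sqrt{nu}$ with probability about $e^{-u}$. Such a peak should last for $n/u$ steps, and be shared by an arc of angles of length $1/(n\sqrt u)$. Each step thus creates about $u^{3/2}e^{-u}$ new arcs of this length. We will prove that the covering by these arcs always gives the right answer.

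\subsection{Notation and results}

The following notation is used throughout.

\begin{itemize}
\item We write $\T=\R/\Z$ and $\e(x)=e^{2i\pi x}$. For a function $F$ on $\T$, let $\|F\|_J=\sup_J|F|$ and $\|F\|=\|F\|_\T$. Arcs have positive length.
\item The variables $U,U_1,U_2,\dots$ are complex and i.i.d., and
\[
S_n(\theta)=\sum_{k=1}^nU_k\,\e(k\theta).
\]
We use the two assumptions
\begin{gather}
\E U=0,\qquad \E|U|^2=1, \tag{H0}\label{H0}\\
\E U=0,\qquad \E|U|^2=1,\qquad \E|U|^2\log(2+|U|)<\infty. \tag{H1}\label{H1}
\end{gather}
Real steps, such as random signs, are allowed.
\item A \emph{threshold} is a nondecreasing sequence $\psi(n)\to\infty$; its first values play no role. Its exceptional set is
\[
\cE_\psi=\{\theta\in\T:\ |S_n(\theta)|^2>n\psi(n)\ \text{i.o.}\}.
\]
For $\psi(n)=\alpha\log n$ with $\alpha>0$, we denote this set by $\cD_\alpha$.
\item A \emph{gauge} is a continuous nondecreasing function $h$ on $[0,\infty)$, vanishing at $0$ and only there, such that $h(r)/r$ is nonincreasing. The corresponding Hausdorff measure is $\cH^h$, or $\cH^s$ if $h(r)=r^s$.
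\end{itemize}

In this normalization, the theorem of \cite{NV} says that
\begin{equation}\label{eq:NV}
\dim\cD_\alpha=(1-\alpha)\vee0\quad\text{a.s.}
\end{equation}
when $U$ satisfies \eqref{H0}, is rotationally symmetric and has an exponential moment. Here is our main result.

\begin{thm}\label{th:main}
Assume \eqref{H1}. Let $\psi$ be a threshold, $h$ a gauge, and
\[
\Sigma(\psi,h)=\sum_n\psi(n)^{3/2}\,e^{-\psi(n)}\,h\left(\frac1{n\sqrt{\psi(n)}}\right).
\]
Then almost surely, for every arc $I$,
\[
\cH^h(\cE_\psi\cap I)=
\begin{cases}
0&\text{if }\Sigma(\psi,h)<\infty,\\
\cH^h(I)&\text{if }\Sigma(\psi,h)=\infty.
\end{cases}
\]
\end{thm}

Recall that $\cH^h(I)=\infty$ as soon as $h(r)/r\to\infty$ at $0$. The same series with $h\equiv1$ decides whether exceptional angles exist.

\begin{thm}\label{th:empty}
Assume \eqref{H1} and let $\psi$ be a threshold. If $\sum_n\psi(n)^{3/2}e^{-\psi(n)}$ converges, then a.s.\ $\|S_n\|^2\le n\psi(n)$ for all large $n$, so that $\cE_\psi$ is empty. If it diverges, then a.s.\ $\cE_\psi$ is a dense $G_\delta$ set.
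\end{thm}

Power gauges in Theorem \ref{th:main} give \eqref{eq:NV}. More precisely, if $0<\alpha\le1$, $\beta>0$ and $h(r)=r^{1-\alpha}(\log1/r)^{-\beta}$ near $0$, then a.s.
\[
\cH^h(\cD_\alpha)=\infty\ \text{ if }\beta\le2+\frac\alpha2,\qquad
\cH^h(\cD_\alpha)=0\ \text{ if }\beta>2+\frac\alpha2 .
\]
In particular, the critical set $\cD_1$ is uncountable. Theorem \ref{th:empty} yields
\begin{equation}\label{eq:52}
\limsup_{n\to\infty}\frac{\|S_n\|^2/n-\log n}{\log\log n}=\frac52\quad\text{a.s.}
\end{equation}

The dimension alone can be computed for any law of the steps. Let
\[
L(\theta)=\limsup_{n\to\infty}\frac{|S_n(\theta)|^2}{n\log n},
\qquad\text{so that}\qquad
\{L>\alpha\}\subset\cD_\alpha\subset\{L\ge\alpha\}.
\]
Adding a constant to the steps does not change $L(\theta)$ for $\theta\ne0$. Up to scaling, the next result therefore covers every nonconstant $U$.

\begin{thm}\label{th:dim}
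\begin{enumerate}
\item Under \eqref{H0}, formula \eqref{eq:NV} holds for every $\alpha>0$. Moreover, for each $\alpha\in(0,1)$, the set $\{L=\alpha\}$ a.s.\ has dimension $1-\alpha$ and infinite $\cH^{1-\alpha}$-measure.
\item If $\E|U|^2=\infty$, then a.s.\ $\dim\{L=\infty\}=1$, and hence $\dim\cD_\alpha=1$ for all $\alpha$.
\end{enumerate}
\end{thm}

By contrast, the two integral tests do need the logarithm in \eqref{H1}.

\begin{prop}\label{prop:sharp}
Let $\chi\ge0$ be nondecreasing, with $\chi(t)=o(\log t)$. There are a rotationally symmetric $U$ satisfying \eqref{H0} and $\E|U|^2\chi(|U|)<\infty$, a threshold $\psi$ and a gauge $h$, such that $\Sigma(\psi,h)=\infty$ and $\cE_\psi$ is a.s.\ empty.
\end{prop}

\subsection{Relation to earlier work}

The closest result is \eqref{eq:NV}, of which we know no later refinement. It belongs to the theory of limsup random fractals \cite{KPX}, whose prototype is the set of fast times of Brownian motion \cite{OT}. Theorem \ref{th:main} has the form of the laws of Khintchine and Jarn\'ik in Diophantine approximation, see \cite{BV}. Durand \cite{Durand} proved such a law for independent, uniformly placed arcs, whereas our arcs are dependent both in time and in angle. For $h(r)=r$, our series is that of the Kolmogorov--Erd\H os test in the plane. Integral tests for another coupled family, the dynamical Gaussian walks, are due to Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{KLM1,KLM2}.

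Theorem \ref{th:empty} concerns the maximum modulus of a random polynomial. For random signs, its order of magnitude is due to Salem and Zygmund \cite{SZ}, and the work of Hal\'asz \cite{Halasz} gives $\|S_n\|^2/n=\log n+O(\log\log n)$, to be compared with \eqref{eq:52}. In statistics, $|S_n|^2/n$ is the periodogram, and almost sure bounds on its maximum are given in \cite{ACH,TW}. Davis and Mikosch \cite{DM} proved a Gumbel limit for its maximum over the Fourier frequencies, and conjectured that \eqref{H1} suffices for this. Lin and Liu \cite{LL} confirmed the conjecture, truncating the steps at essentially the same level as we do.

\medskip

The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, may depend on the law of $U$, and on the parameter $B$ and the arc $K$ when these are present. All estimates are meant for times that are large enough in terms of the same data.

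\section{Techniques}

\subsection{Outline of the article}

To decide the convergence of a series, we need probabilities up to constant factors. This section obtains them for linear forms in the steps, by truncation and Cram\'er's change of measure. It then uses the mass transference principle to reduce lower bounds on $\cH^h$ to a question about a single angle $\theta$: is there infinitely often a peak of some width $r$ within distance $h(r)$ of $\theta$?

In Section \ref{sec:log}, we answer this question by a second moment computation on a grid of times and angles, and prove Theorems \ref{th:main} and \ref{th:empty}. The mesh of the grid is the size of a peak, as in the arguments of Erd\H os \cite{Erdos} and Pickands \cite{Pickands}. Section \ref{sec:gen} deals with heavier tails, and contains the proofs of Theorem \ref{th:dim} and Proposition \ref{prop:sharp}.

\subsection{Truncation}

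Assume \eqref{H0}. Let $b_k=\sqrt{k/\log(k+2)}$, which is increasing, and define
\[
V_k=U_k\one_{|U_k|\le b_k}-\E(U;\,|U|\le b_k),\qquad
T_n(\theta)=\sum_{k=1}^nV_k\,\e(k\theta),\qquad
f_n=\frac{|T_n|^2}n .
\]
The $V_k$ are independent and centered, with $|V_k|\le2b_k$ and $\E|V_k|^2\le1$. In particular $\|T_n\|\le2n^{3/2}$. Set
\[
\tau_k=\E(|U|^2;\,|U|>b_k),\qquad
\delta_n=\frac1n\sum_{k=1}^n\left(\tau_k+\frac{\E|V_k|^3}{b_n}\right).
\]

\begin{lemma}\label{lem:trunc}
Under \eqref{H0}, $\delta_n\to0$ and a.s.\ $\|S_n-T_n\|=o(\sqrt{n\log n})$. Under \eqref{H1}, $\delta_n=O(1/\log n)$ and a.s.\ $\|S_n-T_n\|=o(\sqrt{n/\log n})$.
\end{lemma}

\begin{proof}
For $k\le n$ we have $\E|V_k|^3\le8\E(|U|^3;|U|\le b_n)$, so $\delta_n\to0$ by dominated convergence. Under \eqref{H1}, $\tau_k\le C/\log(k+2)$. Since $x/\log(2+x)$ is increasing, we also have $\E(|U|^3;|U|\le b_n)\le Cb_n/\log n$. Hence $\delta_n=O(1/\log n)$.

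Let $R_k=|U_k|\one_{|U_k|>b_k}$, so that $\|S_n-T_n\|\le\sum_{k\le n}(R_k+\E R_k)$. From the bound $\sum_{k\le n}(k\log(k+2))^{-1/2}\le Cb_n$ we get
\[
\sum_k\frac{\E R_k}{\sqrt{k\log(k+2)}}
=\E\Big(|U|\sum_{k:\,b_k<|U|}\frac1{\sqrt{k\log(k+2)}}\Big)\le C\,\E|U|^2 ,
\]
and Kronecker's lemma gives the first estimate on $\|S_n-T_n\|$. Under \eqref{H1},
\[
\sum_k\P(|U|>b_k)\le C\,\E|U|^2\log(2+|U|)<\infty,
\]
so a.s.\ $R_k=0$ for large $k$. Moreover $\E R_k=o(1/(b_k\log k))=o((k\log k)^{-1/2})$, and summing gives the second estimate.
\end{proof}

\subsection{Change of measure}

For $a,a'\in\C^n$, let $X(a)=\sum_k\Re(a_kV_k)$, and
\begin{equation}\label{eq:Q}
Q(a,a')=\sum_k\E\big(\Re(a_kU)\Re(a'_kU)\big)
=\frac12\Re\sum_ka_k\overline{a'_k}+\frac12\Re\Big(\E(U^2)\sum_ka_ka'_k\Big).
\end{equation}
We write $Q(a)=Q(a,a)$, and note that $Q(a)\le\sum|a_k|^2$. Given integers $n^{1/4}\le m\le n$, we call $a\in\C^n$ \emph{admissible} if
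\[
|a_k|\le w_k:=m^{-1/2}\one_{k\le m}+n^{-1/2}\qquad\text{for all }k\le n.
\]
This implies $Q(a)\le4$. When only one time $n$ is involved, we take $m=n$.

We will use the Berry--Esseen theorem in the following form \cite{Bentkus}. If $\xi_1,\dots,\xi_n$ are independent centered vectors in $\R^d$ whose sum has identity covariance, then the probability that the sum lies in a given convex set differs from the standard Gaussian measure of this set by at most $C_d\sum\E|\xi_k|^3$.

\begin{lemma}\label{lem:linear}
Fix $B>0$. Let $a,a'$ be admissible, $0\le t\le B\sqrt{\log n}$, and $2\le x,y\le B\sqrt{\log n}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The difference $\log\E e^{tX(a)}-t^2Q(a)/2$ is uniformly $o(\log n)$ under \eqref{H0}, and $O(1)$ under \eqref{H1}.
\item Under \eqref{H1}, if $Q(a)\ge1/8$, then $\P(X(a)>x)\asymp x^{-1}e^{-x^2/(2Q(a))}$.
\item Under \eqref{H1}, if $Q(a)$ and $Q(a')$ are within $1/\log n$ of $1/2$, and $|Q(a,a')|\le1/(xy)$, then
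\[
\P(X(a)>x,\ X(a')>y)\le\frac C{xy}\,e^{-x^2-y^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[wide]
\item Put $\delta=\delta_m+\delta_n$. As $\log m\asymp\log n$, we have
\begin{equation}\label{eq:weights}
w_kb_k\le\frac C{\sqrt{\log n}},\qquad
\sum_kw_k^2\tau_k\le C\delta,\qquad
\sum_kw_k^3\,\E|V_k|^3\le\frac{C\delta}{\sqrt{\log n}} .
\end{equation}
Let $z\in\C^n$ satisfy $|z_k|\le Cw_k\sqrt{\log n}$, so that $|z_kV_k|\le C$. Let $\Lambda(z)=\log\E e^{X(z)}$, and let $\P_z$ have density $e^{X(z)-\Lambda(z)}$ with respect to $\P$. Under $\P_z$ the $V_k$ are still independent, and the law of each has density at most $C$ with respect to its original law.

We have $\Lambda(z)=\sum\Lambda_k(z_k)$, where $\Lambda_k(\zeta)=\log\E e^{\Re(\zeta V_k)}$ is viewed as a function on $\R^2$. The gradient of $\Lambda_k$ at $0$ vanishes. Its Hessian at $0$ is the bilinear form $\E(\Re(\zeta V_k)\Re(\zeta'V_k))$, which differs from $\E(\Re(\zeta U)\Re(\zeta'U))$ by at most $2|\zeta||\zeta'|\tau_k$. On the segment $[0,z_k]$, its third derivatives are third central moments of tilted laws, and so are $O(\E|V_k|^3)$. Taylor's formula for $\Lambda$ and its first two derivatives, together with \eqref{eq:weights}, gives
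\begin{align*}
\Lambda(z)&=Q(z)/2+O(\delta\log n),\\
\E_zX(a)&=Q(a,z)+O(\delta\sqrt{\log n}),\\
\Cov_z(X(a),X(a'))&=Q(a,a')+O(\delta).
\end{align*}
The first line and Lemma \ref{lem:trunc} prove (a). From now on assume \eqref{H1}. Then $\delta=O(1/\log n)$, and
\begin{equation}\label{eq:lyap}
\sum_kw_k^3\,\E_z|V_k-\E_zV_k|^3=O\big((\log n)^{-3/2}\big).
\end{equation}

\item For (b), take $z=sa$ with $s=x/Q(a)\in[x/4,8x]$. Then
\[
\P(X(a)>x)=e^{\Lambda(z)-sx}\,\E_z\big(e^{-s(X(a)-x)};\ X(a)>x\big),
\]
and $\Lambda(z)-sx=-x^2/(2Q(a))+O(1)$. Under $\P_z$, the variable $X(a)$ has mean $x+o(1)$ and variance $Q(a)+o(1)$. By \eqref{eq:lyap}, the Berry--Esseen error is $o(1/x)$. So $X(a)$ falls in any given interval of length $1/s$ with $\P_z$-probability at most $C/x$, and in $(x,x+1/s]$ with $\P_z$-probability at least $c/x$. Cutting $(x,\infty)$ into such intervals shows that the last expectation is of order $1/x$.

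\item For (c), take $z=2xa+2ya'$, so that $\Lambda(z)=x^2+y^2+O(1)$. The probability to be bounded is at most
\[
Ce^{-x^2-y^2}\,\E_z\big(e^{-2x(X(a)-x)-2y(X(a')-y)};\ X(a)>x,\ X(a')>y\big).
\]
The eigenvalues of the covariance matrix of $(X(a),X(a'))$ under $\P_z$ are at least $1/4-o(1)$. By Berry--Esseen, this vector falls in any given rectangle with sides $1/x$ and $1/y$ with $\P_z$-probability at most $C/(xy)+C(\log n)^{-3/2}\le C/(xy)$. We conclude by tiling the quadrant with such rectangles.\qedhere
\end{enumerate}
\end{proof}

\subsection{Mass transference}

In dimension one, the mass transference principle of Beresnevich and Velani \cite[Theorem 2]{BV} reads as follows. Let $h$ be a gauge, $y_i\in\R$, and $0<r_i\to0$. If Lebesgue-almost every real number lies in infinitely many of the intervals $[y_i-h(r_i),y_i+h(r_i)]$, then
\[
\cH^h\big(I\cap\limsup_i\,[y_i-r_i,y_i+r_i]\big)=\cH^h(I)\quad\text{for every interval }I.
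\]
All our lower bounds on Hausdorff measures come from the following consequence, which needs no moment assumption.

\begin{lemma}\label{lem:transfer}
Let $h$ be a gauge and $A>0$. Let $x_n\in\R$ and $0<\ell_n\to0$ be deterministic, and set
\[
W_n(\theta)=\max_{|\theta'-\theta|\le Ah(\ell_n)}\ \min_{|t|\le\ell_n/2}|S_n(\theta'+t)| .
\]
Assume that for almost every $\theta$, the event $\{\limsup_n(W_n(\theta)-x_n)=\infty\}$ has positive probability. Then a.s., for every arc $I$,
\[
\cH^h\big(\{\theta\in I:\ |S_n(\theta)|>x_n\ \text{i.o.}\}\big)=\cH^h(I).
\]
\end{lemma}

\begin{proof}
Modifying finitely many steps changes $W_n(\theta)$ by an amount that is bounded in $n$. The event in the statement is thus a tail event, and has probability one. By Fubini's theorem, almost surely, almost every $\theta$ satisfies $W_n(\theta)>x_n$ infinitely often. Fix such a realization, and regard the $S_n$ as periodic functions on $\R$.

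For each $n$, list the intervals of radius $\ell_n/4$, centered in $(\ell_n/4)\Z\cap[-n,n]$, on which $|S_n|>x_n$. Each list is finite. Concatenating them gives a sequence of intervals whose radii tend to $0$, and whose limsup is contained in $\{|S_n|>x_n\text{ i.o.}\}$. If $W_n(\theta)>x_n$ and $n$ is large, some interval of the $n$-th list has its center within distance
\[
Ah(\ell_n)+\ell_n/4\le A'h(\ell_n/4),\qquad A'=4A+1/h(1),
\]
of $\theta$. The principle applies to the gauge $A'h$, and $\cH^{A'h}=A'\cH^h$.
\end{proof}

\subsection{Classical inequalities}

Three more standard facts will be used.
\begin{itemize}
\item Bernstein's inequality: $\|P'\|\le2\pi n\|P\|$ if $P$ is a trigonometric polynomial of degree at most $n$ on $\T$.
\item The Kochen--Stone lemma \cite{KS}: if $\sum\P(A_k)=\infty$, then
\[
\P(A_k\text{ i.o.})\ge\limsup_n\Big(\sum_{k\le n}\P(A_k)\Big)^2\Big/\sum_{k,l\le n}\P(A_k\cap A_l).
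\]
\item The Salem--Zygmund inequality \cite{SZ}: for independent uniform signs $\varepsilon_k$, complex numbers $c_k$ and $n\ge2$, we have $\E\|\sum_{k\le n}\varepsilon_kc_k\e(k\,\cdot)\|\le C(\log n\sum_{k\le n}|c_k|^2)^{1/2}$, with $C$ absolute.
\end{itemize}

\section{Random walk with a logarithmic moment}\label{sec:log}

In this section we assume \eqref{H1}.

\subsection{Moderate deviations}

Without rotational symmetry, the last term of \eqref{eq:Q} matters near the angles $0$ and $1/2$. We call $\theta$ \emph{$n$-regular} if $\operatorname{dist}(2\theta,\Z)\ge n^{-3/4}$. For $m\le n$, the correlation between $T_m(\theta)$ and $T_n(\theta')$ will be measured by
\begin{equation}\label{eq:gamma}
\gamma=\frac1{\sqrt{mn}}\Big|\sum_{k=1}^m\e(k(\theta-\theta'))\Big|\in[0,1].
\end{equation}

\begin{lemma}\label{lem:moddev}
Fix $B>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $u\le B\log n$. Then $\P(f_n(\theta)>u)\le Ce^{-u/3}$ for all $\theta$. If $\theta$ is $n$-regular, this probability is at most $Ce^{-u}$, and at least $ce^{-u}$ when $u\ge20$.
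\item Fix a closed arc $K$ avoiding $0$ and $1/2$. Let $\theta,\theta'\in K$, $m\le n$ and $20\le u\le u'$, with $u\le B\log m$ and $u'\le B\log n$. Then
\[
\P(f_m(\theta)>u,\ f_n(\theta')>u')\le
\begin{cases}
Ce^{-u-u'}&\text{if }\gamma\le1/u',\\
Ce^{-u-(1-\gamma)u'/64}&\text{in all cases.}
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[wide]
\item As in \cite{NV}, we replace the disc by a polygon. For $Z\in\C$, $u\ge20$ and an integer $d\ge\sqrt u$, we have $u\cos^2(\pi/d)\ge u-10$, and therefore
\begin{equation}\label{eq:polygon}
|Z|^2>u\quad\Longrightarrow\quad\Re(\e(\varphi)Z)>\sqrt{u-10}\ \text{ for some }\varphi\in\{1/d,2/d,\dots,1\}.
\end{equation}
Now $\Re(\e(\varphi)T_n(\theta))/\sqrt n=X(a)$ with $a_k=\e(\varphi+k\theta)/\sqrt n$. We always have $Q(a)\le1$, and \eqref{eq:Q} gives $Q(a)=1/2+O(n^{-1/4})$ for regular $\theta$. For $2\le x\le C\sqrt{\log n}$, Lemma \ref{lem:linear} and Markov's inequality thus give $\P(X(a)>x)\le Ce^{-x^2/2}$ in general, and
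\begin{equation}\label{eq:onedir}
\P(X(a)>x)\asymp x^{-1}e^{-x^2}
\end{equation}
for regular $\theta$. The upper bounds in (a) follow from \eqref{eq:polygon} with $d=\lceil\sqrt u\rceil$. They are trivial for $u<20$.

\item For the lower bound, write $f=f_n(\theta)$. When $f>u$, the set of $\varphi\in\T$ such that $X(a)>\sqrt u$ has measure $\pi^{-1}\arccos\sqrt{u/f}\le\sqrt{(f-u)/u}$, and otherwise it is empty. Integrating \eqref{eq:onedir} over $\varphi$ gives $\E\sqrt{(f-u)_+}\ge ce^{-u}$. On the other hand, $f\le4n^2$, so the upper bound with $B+2$ in place of $B$ gives
\[
\E(f-u)_+\le\int_u^{(B+2)\log n}Ce^{-v}\,dv+4n^2\cdot Cn^{-B-2}\le Ce^{-u}.
\]
By Cauchy--Schwarz, $\P(f>u)\ge(\E\sqrt{(f-u)_+})^2/\E(f-u)_+\ge ce^{-u}$.

\item We turn to (b), and suppose first that $m<n^{1/4}$. Then $\|T_m\|\le2n^{3/8}$, so
\[
\{f_n(\theta')>u'\}\subset\{|T_n(\theta')-T_m(\theta')|>\sqrt{nu'}-2n^{3/8}\}\subset\{f_n(\theta')>u'-1\}.
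\]
The middle event is independent of $T_m$. Part (a) gives the bound $Ce^{-u-u'}$, which implies both claims.

\item From now on $m\ge n^{1/4}$. Let $x=\sqrt{u-10}$ and $y=\sqrt{u'-10}$, and consider the admissible vectors
\[
a_k=\frac{\e(\varphi+k\theta)}{\sqrt m}\one_{k\le m},\qquad a'_k=\frac{\e(\varphi'+k\theta')}{\sqrt n}.
\]
Since $2\theta$, $2\theta'$ and $\theta+\theta'$ are bounded away from $\Z$, formula \eqref{eq:Q} shows that, up to errors $O(1/m)$,
\[
Q(a)=Q(a')=\frac12,\qquad Q(a,a')=\frac\rho2,\qquad\text{where }\rho=\gamma\cos\omega,\quad\omega=2\pi(\varphi-\varphi')+\omega_0,
\]
and $\omega_0$ does not depend on $\varphi,\varphi'$. If $\gamma\le1/u'$, then $|Q(a,a')|\le1/u'\le1/(xy)$. Applying Lemma \ref{lem:linear}(c) to the $\lceil\sqrt u\rceil\lceil\sqrt{u'}\rceil$ pairs of directions given by \eqref{eq:polygon} proves the first claim.

\item For the second claim, let $v=(x+y)^2/4$, so that $v\ge u-10$ and $u'/8\le v\le u'$. The vector $a''=(a+a')/2$ is admissible, with $Q(a'')=(1+\rho)/4+O(1/m)$. We claim that
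\[
\P(X(a)>x,\ X(a')>y)\le\P(X(a'')>\sqrt v)\le Cv^{-1/2}e^{-v-(1-\rho)v/4}.
\]
For $\rho\ge0$, this follows from Lemma \ref{lem:linear}(b), because $2/(1+\rho)\ge1+(1-\rho)/2$. For $\rho<0$, Lemma \ref{lem:linear}(a) with $t=4\sqrt v$ gives the stronger bound $Ce^{-2v}$.

Next, $1-\rho$ is at least $1-\gamma$ and at least $(1-\cos\omega)/2$, hence at least their average. We use \eqref{eq:polygon} with $d=\lceil\sqrt{u'}\rceil$ for both walks, and bound the probability in (b) by
\[
Cv^{-1/2}e^{-v-(1-\gamma)v/8}\sum_\varphi\sum_{\varphi'}e^{-v(1-\cos\omega)/16}.
\]
In the inner sum, $\omega$ runs over $d$ equally spaced points of the circle, and $v\asymp d^2$. This sum is therefore bounded. The outer sum has $d\le C\sqrt v$ terms, and the claim follows.\qedhere
\end{enumerate}
\end{proof}

\subsection{Angular and time deviations}

One estimate on the second derivative of $f_n$ will show both that peaks cannot hide between grid points and that they are not too narrow.

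\begin{lemma}\label{lem:angdev}
There is an absolute constant $M$ such that, for fixed $B>0$, the event
\[
G(n,\theta,u)=\big\{|f_n''|\le Mn^2u\ \text{on}\ [\theta-1/n,\theta+1/n]\big\}
\]
has probability at least $1-Ce^{-2u}$, for all $\theta$ and all $1\le u\le B\log n$.
\end{lemma}

\begin{proof}
Let $Z_l=n^{-1/2}\sum_{k\le n}(k/n)^lV_k\,\e(k\theta)$ and $R=\sum_{l\ge0}2^{-l-1}|Z_l|$. Since $|Z|\le\sqrt2\max_{\zeta^4=1}\Re(\zeta Z)$, Lemma \ref{lem:linear}(a) gives $\E e^{\sqrt u|Z_l|}\le Ce^u$ uniformly in $l$. By convexity $\E e^{\sqrt uR}\le Ce^u$, whence $\P(R>3\sqrt u)\le Ce^{-2u}$. For $|t|\le1/n$ and $p=0,1,2$, expanding $\e(kt)$ in a power series gives
\[
|T_n^{(p)}(\theta+t)|\le\sqrt n\,(2\pi n)^p\sum_{l\ge0}\frac{(2\pi)^l}{l!}|Z_{l+p}|\le\sqrt n\,(2\pi n)^p\,2^{p+1}e^{4\pi}R .
\]
It remains to note that $n|f_n''|\le2|T_n'|^2+2|T_n||T_n''|$.
\end{proof}

\begin{lemma}\label{lem:cell}
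Fix $B>0$. Let $20\le u\le B\log N$, and let $J$ be a closed arc of $N$-regular angles with $|J|\le1/(N\sqrt u)$. Then
\begin{align}
\P\Big(\max_{N\le n\le2N}\|f_n\|_J>u\Big)&\le Cue^{-u},\label{eq:cell}\\
\P\Big(\max_{N\le n\le2N}\|f_n\|>u\Big)&\le CNu^{3/2}e^{-u}+CN^{1/4}u^{3/2}e^{-u/3}.\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
Let $\theta_0,\theta_1$ be the endpoints of $J$, and let $N\le n\le2N$. On $G(n,\theta_0,u)$, the function $f_n$ exceeds its linear interpolation on $J$ by at most $Mn^2u|J|^2/8\le M/2$. Lemma \ref{lem:moddev}(a) at $\theta_0,\theta_1$ and Lemma \ref{lem:angdev} thus give
\begin{equation}\label{eq:onetime}
\P(\|f_n\|_J>u-17)\le Ce^{-u}.
\end{equation}
Split the integers of $[N,2N]$ into at most $2u$ blocks $[n_0,n_1]$ with $n_1-n_0\le N/u$. For $n$ in such a block, the increment $P=T_{n_1}-T_n$ is independent of $V_1,\dots,V_n$, and
\[
\E\|P\|_J\le\E|P(\theta_0)|+\int_J\E|P'|\le(1+4\pi N|J|)\sqrt{N/u}\le4\sqrt{N/u}.
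\]
So $\|P\|_J\le8\sqrt{N/u}$ with probability at least $1/2$. Stopping at the first $n$ of the block with $\|T_n\|_J>\sqrt{n_0u}$, we obtain
\[
\P\Big(\max_{n_0\le n\le n_1}\|f_n\|_J>u\Big)\le2\,\P\Big(\|T_{n_1}\|_J>\sqrt{n_0u}-8\sqrt{N/u}\Big).
\]
The last level is positive, and its square is at least $n_0u-16n_1\ge n_1(u-17)$. Summing \eqref{eq:onetime} over the blocks proves \eqref{eq:cell}.

Without regularity, the same argument gives $Cue^{-u/3}$. To get \eqref{eq:global}, cut $\T$ into $\lceil N\sqrt u\rceil$ equal arcs, and note that at most $CN^{1/4}\sqrt u$ of them contain an angle which is not $N$-regular.
\end{proof}

\subsection{Peaks on a grid}

\begin{prop}\label{prop:peaks}
Let $K$ be a closed arc avoiding $0$ and $1/2$, and let $\cJ$ be an infinite set of positive integers. For $j\in\cJ$, let $I_j\subset K$ be a closed arc, and let $0<u_j\le3\log2^j$ be nondecreasing and unbounded. Put $r_j=2^{-j}u_j^{-1/2}$, and assume that
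\[
\sum_{j\in\cJ}|I_j|\,2^ju_j^{3/2}e^{-u_j}=\infty .
\]
Then, with positive probability, for infinitely many $j\in\cJ$ there exist $n\in(2^{j-1},2^j]$ and a closed arc of length $r_j$, with an endpoint in $I_j$, on which $f_n\ge u_j-M$.
\end{prop}

\begin{proof}
\begin{enumerate}[wide]
\item We may discard finitely many $j$. Let $s_j=\lceil2^j/u_j\rceil$. Let $\Gamma_j$ be the set of pairs $(n,\theta)$, where $n\in(2^{j-1},2^j]$ is congruent to $2^j$ modulo $s_j$, and $\theta$ runs over an arithmetic progression in $I_j$ with step $r_j$ and $\lfloor|I_j|/r_j\rfloor+1$ terms. The number of values of $n$ lies between $u_j/4$ and $u_j$. For $g=(n,\theta)\in\Gamma_j$, put
\[
A_g=\{f_n(\theta)>u_j\}\cap G(n,\theta,u_j).
\]
On $A_g$, choose a sign such that $\pm f_n'(\theta)\ge0$. For $0\le t\le r_j$, Taylor's formula gives
\[
f_n(\theta\pm t)\ge u_j-Mn^2u_jr_j^2/2\ge u_j-M .
\]
So it suffices to show that infinitely many $A_g$ occur with positive probability. By Lemmas \ref{lem:moddev}(a) and \ref{lem:angdev}, $\P(A_g)\asymp e^{-u_j}$. Since $|\Gamma_j|\ge u_j|I_j|/(4r_j)$, our assumption implies $\sum_g\P(A_g)=\infty$.

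\item Fix $g=(m,\theta)\in\Gamma_i$. We call $g'=(n,\theta')\in\Gamma_j$ a \emph{neighbor} of $g$ if $n\ge m$ and $\gamma>1/u_j$, with $\gamma$ as in \eqref{eq:gamma}. We claim that, uniformly in $g$,
\begin{equation}\label{eq:neighbors}
\sum_{j\ge i}\ \sum_{\text{neighbors }g'\in\Gamma_j}e^{-(1-\gamma)u_j/64}\le C .
\end{equation}
Let $\Delta=|\theta-\theta'|<1/2$. Bounding the geometric sum in \eqref{eq:gamma} in two ways gives
\begin{equation}\label{eq:gammabound}
\gamma\le\min\left(\sqrt{\frac mn},\ \frac1{2\Delta\sqrt{mn}}\right).
\end{equation}
Hence a neighbor satisfies $n/m<u_j^2$ and $\Delta<u_j^22^{-j}$. So $\Gamma_j$ contains at most $Cu_j^4$ neighbors, and none unless $2^{j-i}\le2u_j^2$.

If $n\ge2m$ or $m\Delta\ge1$, then $\gamma\le2^{-1/2}$ by \eqref{eq:gammabound}. If $\Gamma_j$ contains neighbors of this kind, they contribute at most $Cu_j^4e^{-cu_j}\le Cu_j^{-2}\le C2^{i-j}$ to \eqref{eq:neighbors}. This is summable over $j\ge i$.

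The other neighbors have $n<2m$, hence $j\le i+1$, and $m\Delta<1$. By \eqref{eq:gammabound}, $1-\gamma\ge(n-m)/(2n)$. Since $1-\cos2\pi x\ge8x^2$ for $|x|\le1/2$, we also have
\[
1-\gamma^2\ge\frac1{m^2}\sum_{k,l\le m}\big(1-\cos2\pi(k-l)\Delta\big)
\ge\frac{8\Delta^2}{m^2}\sum_{\substack{k,l\le m\\|k-l|\le m/2}}(k-l)^2\ge c(m\Delta)^2 .
\]
Together these give
\[
(1-\gamma)u_j\ge c\left(\frac{n-m}{s_j}+\frac{\Delta^2}{r_j^2}\right).
\]
As $s_j$ and $r_j$ are the two steps of the grid $\Gamma_j$, the contribution of these neighbors is bounded too. This proves \eqref{eq:neighbors}.

\item Restrict $g,g'$ to $\bigcup_{j\le l}\Gamma_j$, and let $\mu_l=\sum_g\P(A_g)$. Order each pair so that $m\le n$, which ensures $u_i\le u_j$. We apply the second bound of Lemma \ref{lem:moddev}(b) and \eqref{eq:neighbors} when $g'$ is a neighbor of $g$, and the first bound otherwise. This yields
\[
\sum_{g,g'}\P(A_g\cap A_{g'})\le C\mu_l+C\mu_l^2 .
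\]
Since $\mu_l\to\infty$, the Kochen--Stone lemma completes the proof.\qedhere
\end{enumerate}
\end{proof}

\subsection{Exceptional angles}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:empty}]
Let $F(n,u)=u^{3/2}e^{-u}h(1/(n\sqrt u))$, where $h\equiv1$ in the case of Theorem \ref{th:empty}. For $u\ge2$, this function is nonincreasing in both variables. It changes by a bounded factor when $n$ is doubled or $u$ is shifted by a constant. By Cauchy's condensation test, for each fixed $D\in\R$,
\begin{equation}\label{eq:condense}
\sum_nF(n,\psi(n))<\infty\iff\sum_j2^jF(2^j,\psi(2^j)+D)<\infty .
\end{equation}
Both series converge for $\psi(n)=3\log n$.

\begin{enumerate}[wide]
\item Assume that the series converges. Replacing $\psi(n)$ by $\psi(n)\wedge3\log n$ preserves the convergence and strengthens the conclusions, so we may suppose that $\psi(n)\le3\log n$. Let $u_j=\psi(2^j)-1$. By Lemma \ref{lem:trunc}, almost surely, for all large $j$, all $n\in[2^j,2^{j+1}]$ and all $\theta$,
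\begin{equation}\label{eq:StoT}
|S_n(\theta)|^2>n\psi(n)\quad\Longrightarrow\quad f_n(\theta)>u_j .
\end{equation}

For Theorem \ref{th:main}, cut $\T$ into $\lceil2^j\sqrt{u_j}\rceil$ equal closed arcs. Keep those arcs $J$ which consist of $2^j$-regular angles and satisfy $\|f_n\|_J>u_j$ for some $n\in[2^j,2^{j+1}]$. By \eqref{eq:cell}, the sum of $h(|J|)$ over the arcs kept at stage $j$ has expectation at most $C2^jF(2^j,u_j)$. The sum over all stages is thus a.s.\ finite. By \eqref{eq:StoT}, each point of $\cE_\psi\setminus\{0,1/2\}$ lies in infinitely many kept arcs. Hence $\cH^h(\cE_\psi)=0$.

For Theorem \ref{th:empty}, the convergence implies $e^{-u_j}\le2^{-j}$ for large $j$. With $N=2^j$ and $u=u_j$, the right side of \eqref{eq:global} is then at most $C2^jF(2^j,u_j)+Cj^{3/2}2^{-j/12}$. We conclude by the Borel--Cantelli lemma and \eqref{eq:StoT}.

\item Assume that the series diverges. Let $u_j=\psi(2^j)+M+2$, $r_j=2^{-j}u_j^{-1/2}$ and $\cJ=\{j:u_j\le3\log2^j\}$. The indices outside $\cJ$ make a finite contribution to \eqref{eq:condense}, so
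\[
\sum_{j\in\cJ}2^jF(2^j,u_j)=\infty .
\]
On an arc given by Proposition \ref{prop:peaks}, we have $f_n\ge\psi(n)+2$, where $\psi(n)+2\le4\log n$. By Lemma \ref{lem:trunc}, almost surely, on all such arcs with $j$ large,
\begin{equation}\label{eq:margin}
|S_n|\ge\sqrt{n\psi(n)}+c\sqrt{n/\log n}.
\end{equation}

For Theorem \ref{th:main}, fix $\theta\notin\{0,1/2\}$. Proposition \ref{prop:peaks} applies to the arcs $I_j=[\theta,\theta+h(r_j)]$, for large $j\in\cJ$. In view of \eqref{eq:margin}, the hypothesis of Lemma \ref{lem:transfer} holds with $x_n=\sqrt{n\psi(n)}$, $A=1+1/h(1)$, and $\ell_n=r_j$ for $2^{j-1}<n\le2^j$. That lemma gives the result.

For Theorem \ref{th:empty}, let $I$ be a closed arc with rational endpoints avoiding $0$ and $1/2$, and take $I_j=I$. Then $\limsup_n(\|S_n\|_I-\sqrt{n\psi(n)})=\infty$ with positive probability, hence a.s., as this is a tail event. So a.s.\ each of the open sets $\bigcup_{n\ge N}\{|S_n|^2>n\psi(n)\}$ is dense. Their intersection is $\cE_\psi$, and Baire's theorem applies.\qedhere
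\end{enumerate}
\end{proof}

\section{Random walk with general increments}\label{sec:gen}

Under \eqref{H0} alone, Lemma \ref{lem:linear} only gives Laplace transforms up to factors $n^{o(1)}$. This is enough for a covering argument, but not for the second moment computation above. For the lower bound we will instead compare expected maxima with Gaussian ones.

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
Under \eqref{H0}, almost surely $\|S_n\|=O(\sqrt{n\log n})$, and $\dim\{L\ge\alpha\}\le(1-\alpha)\vee0$ for all $\alpha>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trunc}, we may replace $S_n$ by $T_n$. Fix $q>1$ and $\beta>0$, let $N$ run over the sequence $\lceil q^j\rceil$, and put $T_N^*=\max_{n\le N}|T_n|$. Apply Doob's inequality to the submartingales $\exp(t\Re(\e(\varphi)T_n(\theta))/\sqrt N)$, $n\le N$, for the directions $\varphi$ of \eqref{eq:polygon} with $u=\beta\log N$ and $d=\lceil\sqrt u\rceil$. Lemma \ref{lem:linear}(a), with $t=\sqrt u$ and $t=2\sqrt u$ respectively, gives uniformly
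\begin{equation}\label{eq:rough}
\P\big(T_N^*(\theta)^2>\beta N\log N\big)\le
\begin{cases}
N^{-\beta/2+o(1)}&\text{for all }\theta,\\
N^{-\beta+o(1)}&\text{for $N$-regular }\theta.
\end{cases}
\end{equation}

Consider the grid of $\lceil N\log N\rceil$ equally spaced angles. By Bernstein's inequality, the values of $T_N^*$ at an angle and at the nearest grid point differ by at most $\pi\|T_N^*\|/\log N$. By \eqref{eq:rough} with $\beta=3$ and Borel--Cantelli, a.s.\ $T_N^*\le\sqrt{3N\log N}$ on the grid for large $N$. Hence $\|T_N^*\|\le2\sqrt{N\log N}$ for large $N$. This proves the first claim, and shows that the difference above is $o(\sqrt N)$.

Consequently, if $L(\theta)>q\beta$ and $\theta\notin\{0,1/2\}$, then for infinitely many $N$ the grid point nearest to $\theta$ is $N$-regular and satisfies $(T_N^*)^2>\beta N\log N$. The expected number of such grid points is at most $N^{1-\beta+o(1)}$. Covering by arcs of length $1/N$ around them gives $\dim\{L>q\beta\}\le(1-\beta)\vee0$ a.s. We finish by letting $\beta\uparrow\alpha$ and $q\downarrow1$ along rationals with $q\beta<\alpha$.
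\end{proof}

\subsection{Gaussian comparison}

Fix $\alpha\in(0,1)$ and integers $k_n=n^{\alpha+o(1)}$. An \emph{$n$-sample} is a set $\Theta$ of $k_n$ multiples of $1/n$, lying all in $(0,1/2)$ or all in $(1/2,1)$. The next proof is Lindeberg's replacement method applied to a smoothed maximum, as in Chatterjee \cite{Chatterjee}.

\begin{lemma}\label{lem:compare}
Assume \eqref{H0}, and let $Y(\Theta)=n^{-1/2}\max_\Theta\Re S_n$. Then, uniformly over $n$-samples,
\[
\E Y(\Theta)=(\sqrt\alpha+o(1))\sqrt{\log n},\qquad\Var Y(\Theta)\le1 .
\]
\end{lemma}

\begin{proof}
The variable $Y(\Theta)$ is an $n^{-1/2}$-Lipschitz function of each step, so the variance bound follows from the Efron--Stein inequality.

Let $G,G_1,G_2,\dots$ be i.i.d.\ centered Gaussian vectors of $\R^2=\C$, with the same covariance as $U$ and independent of the $U_k$. If the steps are the $G_k$, then by \eqref{eq:Q} the variables $n^{-1/2}\Re S_n(\theta)$, $\theta\in\Theta$, are independent Gaussians of variance $1/2$. Their expected maximum is $(1+o(1))\sqrt{\log k_n}$.

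Fix $A>0$, let $\lambda=A\sqrt{\log n}$, and define
\[
\Phi(z_1,\dots,z_n)=\frac1\lambda\log\sum_{\theta\in\Theta}\exp\Big(\frac\lambda{\sqrt n}\Re\sum_kz_k\,\e(k\theta)\Big).
\]
This differs from the corresponding maximum by at most $\lambda^{-1}\log k_n\le\sqrt{\log n}/A$. Its second and third derivatives in the real coordinates of $z_k$ are bounded by $C\lambda/n$ and $C\lambda^2n^{-3/2}$. Replace the $U_k$ by the $G_k$ one at a time, expanding to second order around $z_k=0$. The terms of order at most two have equal expectations, so
\[
|\E\Phi(U_1,\dots,U_n)-\E\Phi(G_1,\dots,G_n)|
\le C\lambda\sum_{\xi\in\{U,G\}}\E\Big(|\xi|^2\min\Big(1,\frac{\lambda|\xi|}{\sqrt n}\Big)\Big).
\]
By dominated convergence, this is $o(\sqrt{\log n})$. Since $A$ is arbitrary, the lemma follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:dim}}

We use Lemma \ref{lem:transfer} with $A=1$, and samples of size $k_n=\lfloor nh(\ell_n)\rfloor$. For $\theta\notin\{0,1/2\}$ and $n$ large, there is an $n$-sample $\Theta$ within distance $h(\ell_n)$ of $\theta$. By Bernstein's inequality,
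\begin{equation}\label{eq:W}
W_n(\theta)\ge\max_\Theta|S_n|-\pi n\ell_n\|S_n\| .
\end{equation}
To verify the hypothesis of Lemma \ref{lem:transfer}, it is enough to show that
\begin{equation}\label{eq:goal}
\liminf_n\P\big(W_n(\theta)-x_n\ge\sqrt n/2\big)>0 .
\end{equation}

\begin{enumerate}[wide]
\item Assume \eqref{H0} and let $\alpha\in(0,1)$. Take $h(r)=r^{1-\alpha}$ and $\ell_n=1/(n\log n)$, so that $k_n=n^{\alpha+o(1)}$. Let $y_n$ be the minimum of $\E Y(\Theta)$ over $n$-samples, and $x_n=(y_n-3)\sqrt n$. By Lemma \ref{lem:compare}, $x_n^2\sim\alpha n\log n$ and $\P(Y(\Theta)\ge y_n-2)\ge3/4$. The last term of \eqref{eq:W} is a.s.\ $o(\sqrt n)$ by Lemma \ref{lem:upper}. So \eqref{eq:goal} holds, and a.s.
\[
\cH^{1-\alpha}(\{L\ge\alpha\})=\infty .
\]
By Lemma \ref{lem:upper}, $\{L>\alpha\}$ is a countable union of sets of dimension less than $1-\alpha$, hence is $\cH^{1-\alpha}$-null. Thus $\{L=\alpha\}$ has infinite $\cH^{1-\alpha}$-measure, and its dimension is $1-\alpha$. Formula \eqref{eq:NV} follows, since $\{L=\alpha'\}\subset\cD_\alpha\subset\{L\ge\alpha\}$ whenever $\alpha'>\alpha$.

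\item Assume that $\E|U|^p=\infty$ for some $p\in(0,2)$. Then a.s.\ $|U_n|>n^{1/p}$ infinitely often. Since $|S_n(\theta)|\vee|S_{n-1}(\theta)|\ge|U_n|/2$, we get $L=\infty$ everywhere.

\item There remains the case where $\E|U|^2=\infty$, but $\E|U|^p<\infty$ for all $p<2$. We may assume that $\E U=0$. For $1\le p<2$, symmetrization and the Salem--Zygmund inequality give
\[
\E\|S_n\|\le C\sqrt{\log n}\ \E\Big(\sum_{k\le n}|U_k|^2\Big)^{1/2}\le C\sqrt{\log n}\,\big(n\E|U|^p\big)^{1/p},
\]
so $\E\|S_n\|\le n^{1/2+o(1)}$. Fix $s\in(0,1)$, and $\varepsilon>0$ such that $\alpha:=1-(1+\varepsilon)s>0$. Take $h(r)=r^s$ and $\ell_n=n^{-1-\varepsilon}$. Then $k_n=\lfloor n^\alpha\rfloor$, and the last term of \eqref{eq:W} is $o(\sqrt n)$ in probability.

Given a large $R$, let $U_k^*=U_k$ if $|U_k|>R$, and otherwise draw $U_k^*$ independently from the law of $U$ given $|U|\le R$. The resulting walk $S^*$ has the same law as $S$. The steps $U_k-U_k^*$ of $S-S^*$ are i.i.d., bounded and centered, with variance
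\[
v_R=2\,\P(|U|\le R)\Var\big(U\bigm||U|\le R\big),
\]
and $v_R\to\infty$ as $R\to\infty$. By Lemma \ref{lem:compare}, $\max_\Theta|S_n-S_n^*|\ge\frac12\sqrt{\alpha v_R\,n\log n}$ with probability $1-o(1)$, uniformly in $\Theta$. By the triangle inequality,
\[
\P\Big(\max_\Theta|S_n|\ge\tfrac14\sqrt{\alpha v_R\,n\log n}\Big)\ge\frac12-o(1).
\]
As $R$ is arbitrary, there is a sequence $y_n$ with $y_n/\sqrt{\log n}\to\infty$ such that $\P(\max_\Theta|S_n|\ge y_n\sqrt n)\ge1/3$ for all $n$-samples. So \eqref{eq:goal} holds with $x_n=(y_n-1)\sqrt n$, and a.s.\ $\cH^s(\{L=\infty\})=\infty$. Letting $s\uparrow1$ completes the proof.\qed
\end{enumerate}

\subsection{Optimality of the logarithmic moment}

The idea is to place a small part of the variance on steps so rare that the walk has not yet met them when it is tested against the threshold.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
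\begin{enumerate}[wide]
\item For $N\ge3$, let $u^*(N)$ be the solution $u>3/2$ of $Nu^{3/2}e^{-u}=1$. It is increasing in $N$, at least $\log N$, and equivalent to $\log N$. We first show that for every law satisfying \eqref{H1}, there is a constant $C_0$ such that for all $D\ge0$,
\begin{equation}\label{eq:finiteN}
\limsup_{N\to\infty}\P\Big(\max_{n\le N}\|S_n\|^2/n>u^*(N)+D\Big)\le C_0e^{-D}.
\end{equation}
By Theorem \ref{th:empty}, $\sup_n(\|S_n\|^2/n-\frac32\log n)$ is a.s.\ finite, so the times $n\le\sqrt N$ contribute $o(1)$ to this probability. For the other times, Lemma \ref{lem:trunc} lets us consider instead the event $\|f_n\|>u:=u^*(N)+D-1$, at a cost $o(1)$. Summing \eqref{eq:global} over the blocks $[2^j,2^{j+1}]$ with $\sqrt N/2\le2^j\le N$, for which $B=3$ is allowed, gives the bound $CNu^{3/2}e^{-u}+o(1)$. This proves \eqref{eq:finiteN}.

\item We choose integers $t_l$ and weights $\eta_l$ recursively, starting from $t_0=2$ and $\eta_0=1$. Suppose that they are known for indices less than $l$. Let $\xi^{(l)}$ be rotationally symmetric, with modulus $t_i$ with probability $\eta_i/t_i^2$ for each $i<l$, and modulus $0$ otherwise. Its variance is $v_l=\sum_{i<l}\eta_i$. Apply \eqref{eq:finiteN} to the bounded step $\xi^{(l)}/\sqrt{v_l}$, and choose $D_l>0$ which makes the right side less than $2^{-l}$. Then choose $t_l\ge2t_{l-1}$ so large that the probability in \eqref{eq:finiteN} is at most $2^{-l}$ for $N=t_l$ and $D=D_l$, and that
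\[
\eta_l:=\frac{2D_l}{\log t_l}\qquad\text{satisfies}\qquad\eta_l\,(1+\chi(t_l))\le2^{-l}.
\]
This is possible because $\chi(t)=o(\log t)$.

Let $\xi$ be defined like $\xi^{(l)}$, but using all the indices $i\ge0$. Its variance is $v=\sum\eta_i\in[1,2]$. The variable $U=\xi/\sqrt v$ satisfies \eqref{H0}, and $\E|U|^2\chi(|U|)\le\sum\eta_i\chi(t_i)<\infty$. Finally, set $\psi(n)=u^*(t_l)$ for $t_{l-1}<n\le t_l$.

\item Let $l\ge1$. The variable $\xi\one_{|\xi|<t_l}$ has the law of $\xi^{(l)}$, and $\P(|\xi|\ge t_l)\le t_l^{-2}$. So, outside an event of probability at most $1/t_l\le2^{-l}$, our walk coincides up to time $t_l$ with $\sqrt{v_l/v}$ times a walk with steps distributed as $\xi^{(l)}/\sqrt{v_l}$. Moreover,
\[
\frac v{v_l}\,u^*(t_l)\ge\Big(1+\frac{\eta_l}2\Big)u^*(t_l)\ge u^*(t_l)+D_l .
\]
The probability that $\|S_n\|^2>n\psi(n)$ for some $n\in(t_{l-1},t_l]$ is therefore at most $2^{1-l}$. By Borel--Cantelli, $\cE_\psi$ is a.s.\ empty.

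On the other hand, let $\rho_l=1/(t_l\sqrt{u^*(t_l)})$ and $h(r)=\sum_{i\ge1}i^{-2}\min(1,r/\rho_i)$. This is a gauge, and $h(\rho_l)\ge\sum_{i\ge l}i^{-2}\ge1/l$. The interval $(t_{l-1},t_l]$ contains at least $t_l/2$ integers, each of which contributes at least $h(\rho_l)/t_l$ to $\Sigma(\psi,h)$. Hence $\Sigma(\psi,h)=\infty$. As $h$ is bounded, the series of Theorem \ref{th:empty} diverges as well.\qedhere
\end{enumerate}
\end{proof}

\end{document}
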